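\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\widetilde{\mathfrak{g}}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\ifr}{\mathfrak{i}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\du}{\,\frac{\dd u}{u}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}

\title{A Short Proof of the Asymptotic Developments\\
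of Riesz Potentials on Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\section*{Abstract}
We give a short proof of the theorem of Calzi and Ricci on the behaviour, at
$0$ and at $\infty$, of the Riesz potentials of all complex orders associated
with a non-homogeneous hypoelliptic operator on a nilpotent Lie group. The
development at $\infty$ is Taylor's formula for a single log-homogeneous
function, which depends smoothly on the contraction parameter. The development
at $0$ is Taylor's formula for what remains of the potential once finitely many
log-homogeneous terms are subtracted. The only analytic input is that the heat
kernel on the homogeneous covering group is a Schwartz function. We also
correct the dependence on the contraction parameter in the original statement.
\end{small}

\section{Introduction}

This note concerns the convolution kernels of the complex powers of a
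left-invariant hypoelliptic operator $\Lc$ on a nilpotent Lie group $G$, when
$\Lc$ need not be homogeneous.

In the homogeneous case, scaling determines the size of these kernels, the Riesz
potentials (cf., for instance,~\cite{Folland}). Nagel, Ricci and
Stein~\cite{NRS1,NRS2} approached the general case by writing $\Lc$ as the image
of a Rockland operator $\widetilde\Lc$ on a graded group $\widetilde G$. Dilating
the kernel of the quotient map $\widetilde G\to G$ produces groups $G_s$ and
operators $\Lc_s$, $s>0$, with $\Lc_1=\Lc$ and with homogeneous limits at $s=0$
and $s=\infty$. They showed that $\Lc$ has a fundamental solution with complete
asymptotic developments at $0$ and at $\infty$, governed by $\Lc_0$ and
$\Lc_\infty$, respectively. For related results on heat kernels at large times,
see~\cite{DERS}.

Calzi and Ricci~\cite[Theorem 4.4]{CR} extended these developments to the kernels
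$I_{s,\alpha}$ of $\Lc_s^{-\alpha/\delta}$, where $\delta$ is the degree of
$\widetilde\Lc$, for every $\alpha\in\C$, with all derivatives, and uniformly in
$s$.\footnote{Numbers and statements quoted from~\cite{CR} refer to the preprint
of January 2020.} This is the first result announced in their abstract, and the
one we prove here; we do not consider their results on more general multipliers
or on the Plancherel measure. Their proof, the shortest we know of, expands the
heat kernel in $s$ or $1/s$ and estimates the integrated remainders. For this it
uses Gaussian bounds, uniform in $s$, for the $s$-derivatives of the heat
kernel~\cite[Theorem 3.1]{CR}, which rest on a study of control moduli on the
groups $G_s$~\cite[\S\,2.3]{CR}. The continuation in $\alpha$ relies on an
appendix on vector-valued integrals, and the poles need a further argument.

\medskip

None of these tools is needed. The main observation is that, in suitable
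coordinates and for $x\neq0$, the function
\[
(\tau,x)\longmapsto I_{1/\tau,\alpha}(x)
\]
is smooth \emph{across} $\tau=0$ and is jointly log-homogeneous, $\tau$ having
weight one. Its Taylor formula in $\tau$ is the development at $\infty$, and
homogeneity alone bounds the remainder, for all $\alpha$ at once. At $0$ we use
regularity in place of size estimates: the potential minus sufficiently many
log-homogeneous terms is of class $C^q$ across the origin, for any given $q$.

Several ingredients are borrowed. The contractions and the transfer of kernels
to quotients come from~\cite{NRS2}. From~\cite{CR} we keep the use of the heat
kernel, its expansion in $s$, the resulting formulas for the log-homogeneous
coefficients, and the reduction to $s=1$. Reading an asymptotic development as
the Taylor series of a homogeneous function of one more variable is familiar from
pseudodifferential calculus (cf.~\cite{DS,vEY} and especially~\cite{CY}). The two
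series which appear at $0$ are of the kind described by the singular asymptotics
lemma (cf.~\cite{BS,GG}), and the analytic continuation is the classical one of
Hadamard and Riesz (cf.~\cite[\S\,3.2]{Hormander}). No result of these works is
assumed.

The statement in~\cite{CR} needs some amendments: one exponent is misprinted, and
for integer $\alpha$ a dependence on $\log s$ is missing. We prove the amended
statement, and show by an example that each change is necessary. For $s=1$, that
is, for $\Lc$ itself, nothing changes.

\medskip

Section~\ref{sec:setting} recalls the contractions and contains a lemma which
produces log-homogeneous functions. Section~\ref{sec:heat} contains the one
estimate of the heat kernel that we need. In Section~\ref{sec:riesz} we define
the potentials and prove the developments (Theorem~\ref{teo:main}).

\section{General Setting}\label{sec:setting}

\subsection{Contractions}

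Let $\widetilde G$ be a connected, simply connected graded group, identified with
its Lie algebra $\gf=\gf_1\oplus\dots\oplus\gf_n$ by the exponential map. We write
$\pr_j$ for the projection onto $\gf_j$ and $r\cdot z=\sum_j r^j\pr_jz$ for the
dilations. We fix a homogeneous norm $|\cdot|$, and a Euclidean norm $\|\cdot\|$
for which the $\gf_j$ are orthogonal; thus $\|u\cdot z\|\geq u\|z\|$ for $u\geq1$.
Throughout, $\N=\{0,1,2,\dots\}$.

Let $\ifr$ be a proper ideal of $\gf$, and put $\ifr_s=s^{-1}\cdot\ifr$ for
$s\in(0,\infty)$. The \emph{top} (resp.\ \emph{bottom}) component of a non-zero
vector is its non-zero homogeneous component of highest (resp.\ lowest) degree.
Let $\ifr_0$ (resp.\ $\ifr_\infty$) be the span of the top (resp.\ bottom)
components of the non-zero elements of $\ifr$. Fix graded complements $\hf_0$ of
$\ifr_0$ and $\hf_\infty$ of $\ifr_\infty$, and denote by $Q_0$, $Q_\infty$,
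$\widetilde Q$ the homogeneous dimensions of $\hf_0$, $\hf_\infty$, $\gf$. The
symbol $\bullet$ stands for either $0$ or $\infty$.

The next lemma is essentially~\cite[Proposition 2.1]{CR}, and goes back
to~\cite{NRS2}.

\begin{lem}\label{lem:graph}
There are linear maps $\psi_\bullet(\tau)\colon\ifr_\bullet\to\hf_\bullet$,
polynomial in $\tau\in\R$ and vanishing at $\tau=0$, such that $\ifr_s$ is the
graph of $\psi_0(s)$ for $s\in[0,\infty)$ and the graph of $\psi_\infty(1/s)$ for
$s\in(0,\infty]$. Moreover, for $u>0$,
\begin{equation}\label{eq:psi}
u\cdot(\psi_0(\tau)y)=\psi_0(\tau/u)(u\cdot y),\qquad
u\cdot(\psi_\infty(\tau)y)=\psi_\infty(u\tau)(u\cdot y).
\end{equation}
\end{lem}

\begin{proof}
The space $\ifr_0$ is the graded space associated with the filtration
$\ifr\cap(\gf_1\oplus\dots\oplus\gf_j)$ of $\ifr$, so $\dim\ifr_0=\dim\ifr$. The
top component of a non-zero element of $\ifr\cap\hf_0$ would lie in
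$\ifr_0\cap\hf_0=\{0\}$. Hence $\ifr$ is the graph of a linear map
$\psi\colon\ifr_0\to\hf_0$. If $0\neq y\in\ifr_0\cap\gf_j$, then the top component
of $y+\psi y$ lies in $\ifr_0$, so it has no part in $\hf_0$ and equals $y$. Thus
$\psi y$ only has components of degree $<j$. Put
$\psi_0(\tau)y=\sum_{i<j}\tau^{j-i}\pr_i\psi y$. Then
$s^{-1}\cdot(y+\psi y)=s^{-j}(y+\psi_0(s)y)$, and~\eqref{eq:psi} is clear. The same
argument with bottom components leads to
$\psi_\infty(\tau)y=\sum_{i>j}\tau^{i-j}\pr_i\psi y$, where now
$\psi\colon\ifr_\infty\to\hf_\infty$.
\end{proof}

In particular, $\ifr_0$ and $\ifr_\infty$ are limits of ideals, hence ideals. For
$s\in[0,\infty]$, let $\pi_s$ be the quotient map of $\widetilde G$ onto
$G_s=\widetilde G/\exp\ifr_s$. Projecting along $\ifr_s$ identifies $G_s$ with
$\hf_0$ if $s<\infty$, and with $\hf_\infty$ if $s>0$. For $s\in(0,\infty)$ the two
identifications differ by a linear isomorphism.

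\subsection{Log-Homogeneous Functions}

Let $U$ be a finite-dimensional graded vector space with positive integer
weights, and let $\Omega\subseteq U$ be open and dilation invariant. We use
homogeneous coordinates on $U$, and write $d_\gamma$ for the degree of the monomial
$p^\gamma$. If $b\in\N$ and $f\in C^b(U)$, Taylor's formula in the variable $u$
gives
\begin{equation}\label{eq:taylor}
f(u\cdot p)=\sum_{j<b}u^j\,T_jf(p)+u^b\rho_b(u,p),\qquad
T_jf(p)=\sum_{d_\gamma=j}\partial^\gamma f(0)\frac{p^\gamma}{\gamma!},
\end{equation}
where $\rho_b$ is continuous on $\R\times U$, and smooth if $f$ is.

\begin{deff}
A function $f\in C^\infty(\Omega)$ is \emph{log-homogeneous of degree} $d\in\C$ if
\[
f(r\cdot p)=r^d\big(f(p)+R(p)\log r\big)\qquad(r>0,\ p\in\Omega),
\]
where $R$, the \emph{logarithmic coefficient} of $f$, is a homogeneous polynomial
of degree $d$. Thus $R=0$ unless $d\in\N$.\footnote{Off the origin, this says that
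$f-R\log|\cdot|$ is homogeneous of degree $d$, which is the definition used
in~\cite{CR}.} We put $\ell_d(r)=1+|\log r|$ if $d\in\N$, and $\ell_d(r)=1$
otherwise.
\end{deff}

If $f$ is log-homogeneous of degree $d$, then $\partial^\gamma f$ is log-homogeneous
of degree $d-d_\gamma$, and for every compact $K\subseteq\Omega$ there is $C$ such
that
\begin{equation}\label{eq:size}
|f(r\cdot p)|\leq C\,r^{\Re d}\,\ell_d(r)\qquad(r>0,\ p\in K).
\end{equation}

By the \emph{value} of a meromorphic function at a pole we always mean the constant
term of its Laurent series. This convention applies to the function as a whole,
not to its separate factors.

\begin{lem}\label{lem:mellin}
Take $\Phi\in C^\infty(U)$. Then, the following hold:
\begin{enumerate}
\item the integral $\Ac_w\Phi(p)=\int_0^1u^{-w}\Phi(u\cdot p)\du$, $\Re w<0$,
extends to a meromorphic function of $w\in\C$ with values in $C^\infty(U)$. Its
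poles are simple and lie in $\N$, and the residue at $j$ is $-T_j\Phi$;
\item assume that $u^\nu\Phi(u\,\cdot\,)\to0$ in $C^\infty(\Omega)$ as $u\to\infty$,
for every $\nu$, and put
\[
\Mc_w\Phi(p)=\Ac_w\Phi(p)+\int_1^\infty u^{-w}\Phi(u\cdot p)\du\qquad(p\in\Omega).
\]
If $c$ is entire, then the value of $w\mapsto c(w)\Mc_w\Phi\in C^\infty(\Omega)$ at
any $d\in\C$ is log-homogeneous of degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:taylor},
\[
\Ac_w\Phi=\sum_{j<b}\frac{T_j\Phi}{j-w}+\int_0^1u^{b-w}\rho_b(u,\,\cdot\,)\du,
\]
and the last term is holomorphic for $\Re w<b$, with values in $C^\infty(U)$. As $b$
is arbitrary, the first assertion follows. In the second one, the integral over
$[1,\infty)$ is entire with values in $C^\infty(\Omega)$. A change of variable gives
$\Mc_w\Phi(r\cdot p)=r^w\Mc_w\Phi(p)$ for $\Re w<0$, and this persists as an identity
of meromorphic functions. Multiply by $c(w)$, write
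$r^w=r^d(1+(w-d)\log r+\cdots)$, and compare the constant terms at $d$. We obtain
log-homogeneity, the logarithmic coefficient being the residue: $-c(d)T_d\Phi$ if
$d\in\N$, and $0$ otherwise.
\end{proof}

\section{An Estimate of the Heat Kernel}\label{sec:heat}

As in~\cite{CR}, let $\widetilde\Lc$ be a left-invariant differential operator on
$\widetilde G$, homogeneous of degree $\delta$, such that
$\widetilde\Lc+\widetilde\Lc^*$ is a positive Rockland operator, and put
$\Lc_s=\dd\pi_s(\widetilde\Lc)$. The only result we quote is the following: the
convolution kernels $\widetilde h_t$ of $e^{-t\widetilde\Lc}$ satisfy
\begin{equation}\label{eq:schwartz}
\widetilde h_{u^{-\delta}}(z)=u^{\widetilde Q}\,\widetilde h(u\cdot z)\quad(u>0),
\qquad\text{where }\widetilde h=\widetilde h_1\in\Sc(\gf).
\end{equation}
For self-adjoint $\widetilde\Lc$ this is~\cite[Theorem 4.25]{FS}. In general it
follows from homogeneity and the kernel bounds of ter Elst and Robinson~\cite{ER}
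(cf.~\cite[Theorem 2.3]{Martini}). It concerns the homogeneous group only, and is
also the starting point of~\cite{CR}.

The heat kernel of $\Lc_s$ is the measure $h_{s,t}=(\pi_s)_*\widetilde h_t$. Fix
Lebesgue measures on $\hf_0$ and $\hf_\infty$, and let $h_{\bullet,s,t}$ be the
density of $h_{s,t}$ when $G_s$ is identified with $\hf_\bullet$. Normalize the
measure on $\ifr_\bullet$ so that the product measure is the one on $\gf$, and define
\[
\Phi_\bullet(\tau,x)=\int_{\ifr_\bullet}
\widetilde h\big(x+y+\psi_\bullet(\tau)y\big)\,\dd y
\qquad(\tau\in\R,\ x\in\hf_\bullet).
\]
The map $x+y\mapsto x+y+\psi_\bullet(\tau)y$ has determinant $1$. Therefore
Lemma~\ref{lem:graph} and~\eqref{eq:schwartz} give
\begin{equation}\label{eq:heat}
h_{0,s,u^{-\delta}}(x)=u^{Q_0}\,\Phi_0(s/u,u\cdot x),\qquad
h_{\infty,s,u^{-\delta}}(x)=u^{Q_\infty}\,\Phi_\infty(u/s,u\cdot x).
\end{equation}

\begin{lem}\label{lem:decay}
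The functions $\Phi_\bullet$ are smooth on $\R\times\hf_\bullet$, and the following
hold for every $\nu$:
\begin{enumerate}
\item each derivative of $\Phi_\bullet$ is $O((1+\|x\|)^{-\nu})$, uniformly for
bounded $\tau$;
\item as $u\to\infty$, the functions $(\tau,x)\mapsto u^\nu\Phi_\infty(u\tau,u\cdot x)$
tend to $0$ in $C^\infty(\R\times(\hf_\infty\setminus\{0\}))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ stay in a bounded set, take $u\geq1$, and put $z=x+y+\psi_\bullet(\tau)y$.
The linear map $(x,y)\mapsto z$ has a uniformly bounded inverse, so that
\[
\|u\cdot z\|\geq u\|z\|\geq C^{-1}(u\|x\|+\|y\|).
\]
Every derivative of $u\cdot z$ of positive order in $(\tau,x)$ is $O(u^n(1+\|y\|))$.
Since $\widetilde h$ is a Schwartz function, a derivative of order $b$ of
$\widetilde h(u\cdot z)$ in $(\tau,x)$ is then
$O\big(u^{nb}(1+u\|x\|+\|y\|)^{-\nu}\big)$ for every $\nu$. So we may differentiate
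under the integral sign, and for $|\beta|=b$ and every $\nu\geq0$ we get
\[
\bigg|\partial_{\tau,x}^\beta\int_{\ifr_\bullet}\widetilde h(u\cdot z)\,\dd y\bigg|
\leq C_{\beta,\nu}\,u^{nb}(1+u\|x\|)^{-\nu}.
\]
Taking $u=1$ gives smoothness and the first assertion. For $\bullet=\infty$ the
integral equals $u^{Q_\infty-\widetilde Q}\Phi_\infty(u\tau,u\cdot x)$
by~\eqref{eq:psi}, whence the second assertion.
\end{proof}

A version of the first assertion appears, for another purpose,
in~\cite[Lemma 5.4]{CR}. The second one allows us to apply Lemma~\ref{lem:mellin}
in the variables $(\tau,x)$ jointly.

\section{Riesz Potentials}\label{sec:riesz}

\subsection{Definition and Joint Homogeneity}

Put $c(\alpha)=\delta/\Gamma(\alpha/\delta)$, an entire function. For
$0<\Re\alpha<Q_\infty$ (for $0<\Re\alpha<Q_0$ if $s=0$), the Riesz potential is given
on $\hf_\bullet$ by
\begin{equation}\label{eq:def}
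I_{\bullet,s,\alpha}
=\frac1{\Gamma(\alpha/\delta)}\int_0^\infty t^{\alpha/\delta}h_{\bullet,s,t}\,\frac{\dd t}t
=c(\alpha)\int_0^\infty u^{-\alpha}h_{\bullet,s,u^{-\delta}}\du.
\end{equation}
The integral converges in $L^1$ for small $t$, and uniformly for large $t$
by~\eqref{eq:heat}. For the other $\alpha\in\C$ the potential is defined by
meromorphic continuation, with our convention at the poles; this
is~\cite[Definition 4.2]{CR}. The developments only involve the restriction of
$I_{\bullet,s,\alpha}$ to $\hf_\bullet\setminus\{0\}$, which we denote by the same
symbol.

\begin{prop}\label{prop:def}
The functions $\alpha\mapsto I_{\bullet,s,\alpha}$ extend meromorphically to $\C$,
with values in $C^\infty(\hf_\bullet\setminus\{0\})$, and the following hold for every
$\alpha\in\C$:
\begin{enumerate}
\item give $\tau$ weight one. There is a smooth function $F_\alpha(\tau,x)$ on
$\R\times(\hf_\infty\setminus\{0\})$, log-homogeneous of degree $\alpha-Q_\infty$, such
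that $I_{\infty,s,\alpha}=F_\alpha(1/s,\,\cdot\,)$ for every $s\in(0,\infty]$;
\item $I_{0,0,\alpha}=c(\alpha)\Mc_{\alpha-Q_0}[\Phi_0(0,\,\cdot\,)]$;
\item there is $B_\alpha\in C^\infty(\hf_0)$ such that
\begin{equation}\label{eq:split}
I_{0,1,\alpha}(x)=B_\alpha(x)
+c(\alpha)\int_1^\infty u^{Q_0-\alpha}\Phi_0(1/u,u\cdot x)\du\qquad(x\neq0);
\end{equation}
\item the residue $R_\alpha$ of $I_{0,1,\,\cdot}$ at $\alpha$ is a polynomial, which
vanishes unless $\alpha\in Q_\infty+\N$, and
\begin{equation}\label{eq:scale}
I_{0,s,\alpha}(x)=s^{Q_0-\alpha}\big(I_{0,1,\alpha}-R_\alpha\log s\big)(s\cdot x)
\qquad(0<s<\infty).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Insert~\eqref{eq:heat} in~\eqref{eq:def}. This gives the first two assertions, with
$F_\alpha=c(\alpha)\Mc_{\alpha-Q_\infty}\Phi_\infty$; Lemma~\ref{lem:mellin} applies
thanks to Lemma~\ref{lem:decay}.

The two identifications of $G_1$ are related by a linear isomorphism
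$\lambda\colon\hf_0\to\hf_\infty$, so $h_{0,1,t}=\kappa\,h_{\infty,1,t}\circ\lambda$ for
a constant $\kappa$. Splitting~\eqref{eq:def} at $u=1$, we get~\eqref{eq:split} in the
strip, with
\[
B_\alpha(x)=\kappa\,c(\alpha)\,(\Ac_{\alpha-Q_\infty}\Phi_\infty)(1,\lambda x).
\]
By Lemma~\ref{lem:mellin}, $B_\alpha$ is meromorphic with values in $C^\infty(\hf_0)$;
its poles are simple, lie in $Q_\infty+\N$, and have polynomial residues. The integral
in~\eqref{eq:split} is entire with values in $C^\infty(\hf_0\setminus\{0\})$, by
Lemma~\ref{lem:decay}. Finally, replacing $u$ by $su$ in~\eqref{eq:def} gives
$I_{0,s,\alpha}(x)=s^{Q_0-\alpha}I_{0,1,\alpha}(s\cdot x)$ in the strip, hence as
meromorphic functions. Taking constant terms gives~\eqref{eq:scale}.
\end{proof}

\begin{oss}
In~\cite{CR} the continuation is carried out in $\Sc'$. By uniqueness, it restricts
to ours. Its existence is not needed below, but is easily checked. For $s>0$ and
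$\varphi\in\Sc(\hf_\infty)$, put $g(r)=\langle h_{\infty,s,r^\delta},\varphi\rangle$. Both
\[
g(r)=\int_{\gf}\widetilde h(z)\varphi(\pi_s(r\cdot z))\,\dd z\qquad\text{and}\qquad
u^{-Q_\infty}g(1/u)=\int_{\hf_\infty}\Phi_\infty(u/s,u\cdot x)\varphi(x)\,\dd x
\]
are smooth on $[0,1]$, with derivatives bounded by Schwartz seminorms of $\varphi$.
Taylor's formula at $r=0$ and at $u=0$ then continues
$c(\alpha)\int_0^\infty r^{\alpha-1}g(r)\,\dd r$, as in Lemma~\ref{lem:mellin}. For
$s=0$, use $\Phi_0(0,\,\cdot\,)$ and $Q_0$.
\end{oss}

\subsection{Asymptotic Developments}

\begin{teo}\label{teo:main}
Take $\alpha\in\C$. Then, the following hold:
\begin{enumerate}
\item there are log-homogeneous functions
$I^{(k)}_{\infty,\alpha}\in C^\infty(\hf_\infty\setminus\{0\})$ of degree
$\alpha-Q_\infty-k$, $k\in\N$, with $I^{(0)}_{\infty,\alpha}=I_{\infty,\infty,\alpha}$,
which have the following property. For every $N\in\N$ and every $\gamma$, setting
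$d=\alpha-Q_\infty-N-d_\gamma$,
\begin{equation}\label{eq:infty}
\bigg|\partial^\gamma\bigg(I_{\infty,s,\alpha}
-\sum_{k<N}s^{-k}I^{(k)}_{\infty,\alpha}\bigg)(x)\bigg|
\leq C_{N,\gamma}\,s^{-N}|x|^{\Re d}\,\ell_d(|x|)
\end{equation}
for all $s\in[1,\infty)$ and all $x\in\hf_\infty$ with $|x|\geq s^{-1}$;

\item there are log-homogeneous functions
$I^{(k)}_{0,\alpha}\in C^\infty(\hf_0\setminus\{0\})$ of degree $\alpha-Q_0+k$, $k\in\N$,
with $I^{(0)}_{0,\alpha}=I_{0,0,\alpha}$, and homogeneous polynomials $P_{\alpha,j}$ of
degree $j$, $j\in\N$, which have the following property. For every $N\in\N$ and every
$\gamma$, setting $d=\alpha-Q_0+N-d_\gamma$,
\begin{multline}\label{eq:zero}
\bigg|\partial^\gamma\bigg(I_{0,s,\alpha}-\sum_{k<N}s^kI^{(k)}_{0,\alpha}
-\sum_{j<\Re\alpha-Q_0+N}s^{Q_0-\alpha+j}P_{\alpha,j}
-s^{Q_0-\alpha}(\log s)\,\Pi_{\alpha,N}(s\,\cdot\,)\bigg)(x)\bigg|\\
\leq C_{N,\gamma}\,s^N|x|^{\Re d}\,\ell_d(|s\cdot x|)
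\end{multline}
for all $s\in(0,1]$ and all $x\in\hf_0$ with $0<|x|\leq s^{-1}$. Here
$\Pi_{\alpha,N}=\sum_{k<N}R^{(k)}_\alpha-R_\alpha$, where $R^{(k)}_\alpha$ is the
logarithmic coefficient of $I^{(k)}_{0,\alpha}$. In particular, $\Pi_{\alpha,N}$ is a
polynomial, and it vanishes unless $\alpha\in\Z$.
\end{enumerate}
\end{teo}

The logarithm is absent from the right-hand sides when $d\notin\N$, which is the
condition given in~\cite[Theorem 4.4]{CR}. Our statement differs from that one in
three places:
\begin{itemize}
\item[(a)] the power of $s$ in front of $P_{\alpha,j}$ is printed there as
$j-Q_0+\alpha$;
\item[(b)] the term containing $\Pi_{\alpha,N}$ does not appear there;
\item[(c)] the factor $\ell_d(|x|)$ in~\eqref{eq:infty} appears there as
$\ell_d(|s\cdot x|)$.
\end{itemize}
All three differences disappear for $s=1$, and the last two disappear for
$\alpha\notin\Z$. None of them can be avoided.

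\begin{ex}
Take $\widetilde G=\R^2$ with weights $1$ and $2$,
$\widetilde\Lc=\partial_1^4-\partial_2^2$, and $\ifr=\R(1,-1)$. Then $Q_0=1$,
$Q_\infty=2$, and $\Lc_s=\partial^4-s^2\partial^2$ on $\hf_0=\R$. All the heat kernels
are positive at the origin, since their Fourier transforms are positive. Take
$\gamma=0$ and $|\omega|=1$.

(a) For $\alpha=3/2$, the integral~\eqref{eq:def} converges uniformly in $x$, as
$|h_{0,s,t}|\leq C_s\min(t^{-1/4},t^{-1/2})$. So $I_{0,s,\alpha}$ has a positive limit at
$0$, which is proportional to $s^{-1/2}$ by~\eqref{eq:scale}. With $N=0$, the printed
exponent would make it proportional to $s^{1/2}$.

(b) For $\alpha=1$ we have $R_1=0$ and $R_1^{(0)}=-c(1)\Phi_0(0,0)\neq0$. Hence
\[
(I_{0,s,1}-I_{0,0,1})(s^{-1}\cdot\omega)
=(I_{0,1,1}-I_{0,0,1})(\omega)+R^{(0)}_1\log s
\]
is unbounded as $s\to0$. With $N=1$ and without $\Pi_{1,1}$, estimate~\eqref{eq:zero}
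would make it bounded, whatever the constant $P_{1,0}$.

(c) For $\alpha=2$, the log-homogeneity of $F_2$ gives
$I_{\infty,s,2}(s^{-1}\cdot\omega)=I_{\infty,1,2}(\omega)+c(2)\Phi_\infty(0,0)\log s$,
which is unbounded as $s\to\infty$. With $N=0$, the factor $\ell_0(|s\cdot x|)$ would
make it bounded.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
{\bf1.} \emph{The development at $\infty$.} Put
$I^{(k)}_{\infty,\alpha}=\frac1{k!}\partial_\tau^kF_\alpha(0,\,\cdot\,)$. By
Proposition~\ref{prop:def}, this function is smooth and log-homogeneous of degree
$\alpha-Q_\infty-k$, and it equals $I_{\infty,\infty,\alpha}$ for $k=0$. By Taylor's
formula in $\tau$, the left-hand side of~\eqref{eq:infty} is at most
\[
\frac{s^{-N}}{N!}\sup_{0\leq\tau\leq1/s}
\big|\partial_\tau^N\partial_x^\gamma F_\alpha(\tau,x)\big|.
\]
The function $\partial_\tau^N\partial_x^\gamma F_\alpha$ is log-homogeneous of degree $d$.
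If $0\leq\tau\leq1/s\leq|x|$, then $(\tau,x)$ is the dilate by $|x|$ of a point of the
compact set $[0,1]\times\{\omega:|\omega|=1\}$. So~\eqref{eq:size}
gives~\eqref{eq:infty}.

\medskip

{\bf2.} \emph{Removing the singularity at $0$.} For $m\geq1$, Taylor's formula in $\tau$
gives
\[
\Phi_0(\tau,x)=\sum_{k<m}\tau^k\varphi_k(x)+\tau^m\Psi_m(\tau,x).
\]
By Lemma~\ref{lem:decay}, $\varphi_k\in\Sc(\hf_0)$ and the $x$-derivatives of $\Psi_m$ are
continuous and bounded on $[0,1]\times\hf_0$. Put
\[
I^{(k)}_{0,\alpha}=c(\alpha)\Mc_{\alpha-Q_0+k}\varphi_k,\qquad
E_m=I_{0,1,\alpha}-\sum_{k<m}I^{(k)}_{0,\alpha}.
\]
By Lemma~\ref{lem:mellin}, $I^{(k)}_{0,\alpha}$ is smooth off the origin and
log-homogeneous of degree $\alpha-Q_0+k$. By Proposition~\ref{prop:def},
$I^{(0)}_{0,\alpha}=I_{0,0,\alpha}$. From~\eqref{eq:split} and the definition of $\Mc$ we
get, for $x\neq0$,
\[
E_m(x)=B_\alpha(x)-\sum_{k<m}c(\alpha)\Ac_{\alpha-Q_0+k}\varphi_k(x)
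+c(\alpha)\int_1^\infty u^{Q_0-\alpha-m}\Psi_m(1/u,u\cdot x)\du.
\]
All terms but the last are smooth on the whole of $\hf_0$, even at a pole, by
Lemma~\ref{lem:mellin}. In the last one, each differentiation in $x$ costs at most a
factor $u^n$. Consequently,
\begin{equation}\label{eq:regular}
E_m\text{ extends to a function of class $C^q$ on $\hf_0$ whenever }
m>nq+Q_0-\Re\alpha.
\end{equation}
Define $P_{\alpha,j}=T_jE_m$, where $m>nj+Q_0-\Re\alpha$. This does not depend on $m$.
Indeed, the degree of $E_m-E_{m+1}=I^{(m)}_{0,\alpha}$ has real part greater than $j$.
By~\eqref{eq:size}, its derivatives $\partial^\gamma$ with $d_\gamma=j$ therefore tend to
$0$ at the origin.

\medskip

{\bf3.} \emph{The development at $0$, for $s=1$.} Fix $N$ and $\gamma$, and put
$a=\Re\alpha-Q_0+N$, so that $\Re d=a-d_\gamma$. Let $b$ be the least element of $\N$ with
$b\geq\Re d$. Choose $m>N$ so that~\eqref{eq:regular} applies with $q=b+d_\gamma$. For
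$s=1$, the function to be estimated is
\[
D=I_{0,1,\alpha}-\sum_{k<N}I^{(k)}_{0,\alpha}-\sum_{j<a}P_{\alpha,j}
=\bigg(E_m-\sum_{j<a}T_jE_m\bigg)+\sum_{N\leq k<m}I^{(k)}_{0,\alpha}.
\]
Take $0<|x|\leq1$. Since $\partial^\gamma T_j=T_{j-d_\gamma}\partial^\gamma$ (which is $0$
for $j<d_\gamma$), applying $\partial^\gamma$ to the bracket gives
$\partial^\gamma E_m-\sum_{i<b}T_i\partial^\gamma E_m$. By~\eqref{eq:taylor} with $u=|x|$
and $|p|=1$, this is $O(|x|^b)$, hence $O(|x|^{\Re d})$. Next,
$\partial^\gamma I^{(k)}_{0,\alpha}$ is log-homogeneous of degree $d+k-N$.
By~\eqref{eq:size}, it is $O(|x|^{\Re d}\ell_d(|x|))$ for $k=N$, and $O(|x|^{\Re d})$ for
$k>N$. Thus
\begin{equation}\label{eq:one}
|\partial^\gamma D(x)|\leq C\,|x|^{\Re d}\,\ell_d(|x|)\qquad(0<|x|\leq1).
\end{equation}

\medskip

{\bf4.} \emph{Rescaling.} By~\eqref{eq:scale} and log-homogeneity,
\[
I_{0,s,\alpha}(x)=s^{Q_0-\alpha}\big(I_{0,1,\alpha}-R_\alpha\log s\big)(s\cdot x),\qquad
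s^kI^{(k)}_{0,\alpha}(x)
=s^{Q_0-\alpha}\big(I^{(k)}_{0,\alpha}-R^{(k)}_\alpha\log s\big)(s\cdot x).
\]
So the function in brackets in~\eqref{eq:zero} is exactly
$s^{Q_0-\alpha}D(s\,\cdot\,)$. Its derivative $\partial^\gamma$ at $x$ is
$s^{N-d}(\partial^\gamma D)(s\cdot x)$, and~\eqref{eq:one} gives~\eqref{eq:zero}.
\end{proof}

\end{document}
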